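\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Hofer--Zehnder capacity of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the Hofer--Zehnder capacity of every closed monotone symplectic four-manifold. For blow-ups of the projective plane at up to seven points we determine it for all symplectic forms, and for any number of points we give explicit bounds. The lower bounds come from billiard-like Hamiltonians attached to cuspidal curves.
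\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold, and define Hamiltonian vector fields by $\dd H=-\iota_{X_H}\omega$. Call a smooth function $H$ \emph{slow} if every non-constant periodic orbit of $X_H$ has period at least one. The Hofer--Zehnder capacity \cite{HZ94} is
$$
c_{HZ}(M,\omega)=\sup\{\max H-\min H\mid H:M\to\R\ \text{slow}\}.
$$
If $H$ is slow and $|\chi'|\leq 1$, then $\chi\circ H$ is slow. Hence the supremum does not change if one asks, as is customary, for periods greater than one and for $H$ to be constant near its extrema.

Among closed four-manifolds, the first ones to consider are the \emph{monotone} ones, which we normalize by $[\omega]=c_1(M)$. By \cite{OO96,McD98,LL01} they are symplectomorphic to del Pezzo surfaces with anticanonical K\"ahler forms. The list consists of $S^2\times S^2$ and the blow-ups $X_k=\cp^2\#k\overline{\cp}{}^2$ with $0\leq k\leq 8$.

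\begin{Question}\label{q}
What is the Hofer--Zehnder capacity of a monotone symplectic four-manifold?
\end{Question}

Upper bounds are well understood. Hofer--Viterbo \cite{HV92}, Liu--Tian \cite{LT00} and Lu \cite{Lu06} bound the capacity by the area of holomorphic curves through two points; see also \cite{Ush11}. Without such curves it can be infinite \cite{Ush12}. The matching lower bounds that we know of on closed manifolds of dimension at least four come from Hamiltonian circle actions. They give the capacity of products of projective spaces \cite{HV92,Lu06}, of Fano manifolds with a semifree action having an isolated extremum \cite{HS17}, and of coadjoint orbits of the unitary group \cite{CC16}. For toric manifolds they give the estimate of \cite{Liu23}. But the monotone $X_k$ has no circle action once $k\geq4$ \cite{KK07}. Two disjoint balls of capacities $a,b$ give the lower bound $a+b$, which by volume is at most $\sqrt{2(9-k)}$. For $k=5,6,8$ this is less than the true value.

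\begin{thm}\label{thma}
Let $(M,\omega)$ be a closed connected symplectic four-manifold with $[\omega]=c_1(M)$. Then
$$
c_{HZ}(M,\omega)=
\begin{cases}
4,& M=S^2\times S^2,\\
3,& M=X_k,\quad 0\leq k\leq 6,\\
2,& M=X_7,\ X_8.
\end{cases}
$$
\end{thm}

The first line is contained in \cite[Thm.\ 1.21]{Lu06}. The last line cannot be seen by counting spheres, since a genus zero invariant with two point constraints needs Chern number at least three.

We also treat forms that are not monotone. Every symplectic form on $X_k$ is symplectomorphic to a blow-up of $\cp^2$, with lines of area $c$, along balls of capacities
$$
a_1\geq\dots\geq a_k>0,\qquad a_1+a_2+a_3\leq c,
$$
where $a_i:=0$ for $i>k$. The \emph{reduced vector} $(c;a_1,\dots,a_k)$ determines the form up to symplectomorphism \cite{McD98,LL01,KK17}.

\begin{thm}\label{thmb}
If $\omega$ is a symplectic form on $X_k$ with reduced vector $(c;a_1,\dots,a_k)$, then
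$$
\min\Big\{c,\ 3c-\sum_{i=1}^k a_i\Big\}\ \leq\ c_{HZ}(X_k,\omega)\ \leq\ \min\Big\{c,\ 3c-\sum_{i=1}^7 a_i\Big\}.
$$
In particular $c_{HZ}(X_k,\omega)=\min\{c,\ c_1\cdot[\omega]\}$ for every symplectic form if $k\leq7$, and $c_{HZ}(X_k,\omega)=c$ for arbitrary $k$ if $\sum a_i\leq 2c$.
\end{thm}

\begin{Remark}
For $k\geq 8$ the two bounds can differ. Theorem \ref{thma} shows that the upper one is attained by the monotone $X_8$. We do not determine the capacity of all non-monotone forms on $X_8$.
\end{Remark}

We match an explicit Hamiltonian with a bound from holomorphic curves, as Bimmermann \cite{Bim23} does for disc tangent bundles of projective spaces. She places an explicit periodic flow inside a closed K\"ahler manifold by matching moment maps, and takes the upper bound from the holomorphic curves of that manifold. When the periodic flow gives too small a lower bound, she replaces it by a billiard. Here the periodic flow is the weighted rotation of $\C^2$ that preserves a cusp. Its short orbits force us to slow it down. We therefore put up a wall that separates the short orbits from most of the long ones, and let the long ones run at full speed. The resulting Hamiltonian needs only a fraction of the original volume, and it fits into manifolds where the periodic flow does not.

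To state the outcome, say that a point of a complex curve in a smooth surface has \emph{type} $(m,n)$, with $1\leq m\leq n$ coprime, if the curve is $\{v^m=u^n\}$ in local holomorphic coordinates centered there. Smooth points have type $(1,1)$ and ordinary cusps have type $(2,3)$.

\begin{thm}\label{thmc}
Let $(X,\omega)$ be a closed K\"ahler surface and $\Gamma\subset X$ an irreducible curve with $[\omega]=r\,\mathrm{PD}[\Gamma]$. Assume that $\Gamma$ is smooth away from two distinct points of types $(m_1,n_1)$ and $(m_2,n_2)$. Then
$$
c_{HZ}(X,\omega)\geq\min\{\omega(\Gamma),\ r(m_1+m_2)\}.
$$
More generally, given $a_1,\dots,a_l\in(0,r)$ with $\sum a_i<\omega(\Gamma)$, there is a blow-up of $X$ along balls of these capacities whose Hofer--Zehnder capacity is at least $\min\{\omega(\Gamma)-\sum a_i,\ r(m_1+m_2)\}$.
\end{thm}

Two further ideas are borrowed. Saving volume by speeding up a flow along long closed orbits is the mechanism behind the large systolic ratios of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS18}. Extending a neighborhood of a polarization by a Liouville flow goes back to Biran \cite{Bir01} and Opshtein \cite{Ops07}. Singular curves were used to embed ellipsoids by Opshtein \cite{Ops15} and McDuff--Siegel \cite{MS24}. We embed only a non-convex part of an ellipsoid, because the whole ellipsoid may have larger volume than $X$.

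\medskip\noindent
\textbf{Outline.} Section \ref{sec:emb} constructs the embeddings and Section \ref{sec:up} gives the upper bounds. In Section \ref{sec:low} we build slow Hamiltonians and prove Theorems \ref{thmc} and \ref{thma}. Section \ref{sec:gen} adapts the construction to prove Theorem \ref{thmb}.

\section{Embeddings}\label{sec:emb}

For $z\in\C$ put $\rho=\pi|z|^2$ and $\varphi=\arg(z)/2\pi$, and write $D(t)=\{\rho<t\}$. Given a positive continuous function $R$ on an open interval $I$, let
$$
T(R)=\{(\mu,\theta,z)\in I\times\R/\Z\times\C\mid \rho<R(\mu)\},\qquad \omega_T=\dd\mu\wedge\dd\theta+\dd\rho\wedge\dd\varphi.
$$
The coordinate $\mu$ generates rotation in $\theta$. If $\mu$ also denotes a function on a symplectic four-manifold $M$, a \emph{tube of profile $R$} is a symplectic embedding $T(R)\to M$ that identifies the two functions $\mu$. We do not distinguish a tube from its image. Tubes will come from the following moment map argument, which resembles \cite[Lemma 2.1]{Bim23}.

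\begin{Lemma}\label{lem:tube}
Suppose that $\mu:M\to\R$ generates an action of $\R/\Z$. Let $\Psi:T(R)\to M$ be an equivariant embedding with $\mu\circ\Psi=\mu$ that is symplectic on each disc $\{\mu,\theta\ \mathrm{constant}\}$. Then $\Psi(\mu,\theta+K(\mu,z),z)$ is a tube for some smooth function $K$. One can take $K=0$ over every interval over which $\Psi$ is already symplectic.
\end{Lemma}

\begin{proof}
The moment maps agree, so the closed form $\Psi^*\omega-\omega_T$ annihilates $\partial_\theta$ and descends to the $(\mu,z)$-space. It vanishes on the discs, hence equals $\dd\mu\wedge\beta_\mu$ for a family of closed one-forms $\beta_\mu$ on the discs. Write $\beta_\mu=-\dd_zK$ with $K(\mu,0)=0$. Then $\Psi^*\omega=\dd\mu\wedge\dd(\theta-K)+\dd\rho\wedge\dd\varphi$.
\end{proof}

\subsection{The model of a cusp}

Fix coprime integers $1\leq m\leq n$ and a number $\gamma>0$. In standard $\C^2$ consider
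$$
C=\{v^m=\gamma u^n\},\qquad \mu=\pi(m|u|^2+n|v|^2).
$$
The function $\mu$ generates the circle action with weights $(m,n)$. The action is free away from the axes, and all its non-constant orbits have period at least $1/n$. Each set $C\cap\{\mu=t\}$, $t>0$, is a single free orbit, so the disc $C_\ell=C\cap\{\mu\leq\ell\}$ has area $\ell$.

The quotient $\mu^{-1}(1)/S^1$ is a sphere of area $1/mn$ with coordinate $v^m/u^n$. Remove the arc $[-\infty,0]$ to get an open disc $S$. The rescaled orbits $t^{-1/2}(C\cap\{\mu=t\})$ trace a smooth path in $S$. Choose a smooth family of area-preserving diffeomorphisms $D(1/mn)\to S$ that send $0$ to this path, and lift them by a section over $S$ to maps $\zeta_t:D(1/mn)\to\mu^{-1}(1)$. Lemma \ref{lem:tube}, applied to
$$
\Psi(\mu,\theta,z)=\theta\cdot\sqrt{\mu}\,\zeta_\mu(z/\sqrt\mu),
$$
gives a tube of profile $\mu/mn$ over $(0,\infty)$ in which $C\setminus\{0\}=\{z=0\}$.

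Now fix $r>0$ and $0<h<mr$. Choose $\delta>0$ with $\delta nr\leq r-h/m$ and put $s=(1-\delta)h/m$. Let $T$ be the subtube of profile $(1-\delta)\mu/mn$, and let $\overline T$ be its closure in $\C^2\setminus\{0\}$. The compact set that we want to embed is
\begin{equation}\label{eq:W}
W(m,n,h)=\{\mu\leq nh\}\setminus\{x\in T\mid \mu>h+(n-1)h\rho/s\}.
\end{equation}
It meets $C$ in $C_h$. Its intersection with $\overline T$ lies over the triangle in the $(\mu,\rho)$-plane with vertices $(0,0)$, $(h,0)$ and $(nh,s)$. Note that $W(1,1,h)$ is the closed ball of capacity $h$.

\begin{Lemma}\label{lem:model}
The standard symplectic form has a primitive $\lambda_0$ on $\C^2\setminus C$ such that
\begin{equation}\label{eq:lambda}
\lambda_0=(\mu-mnr)\,\dd\theta+(\rho-r)\,\dd\varphi\qquad\text{on }\overline T\setminus C,
\end{equation}
and such that the vector field $Z_0$ with $\iota_{Z_0}\omega=-\lambda_0$ has the following property. For $\ell>h$, every neighborhood of $C_\ell$ contains an open set $V_0\supset C_h$ such that $V_0\setminus C$ is invariant under the backward flow of $Z_0$ and meets the backward orbit of every point of $W(m,n,h)\setminus C$.
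\end{Lemma}

\begin{proof}
Let $\lambda_{\mathrm{st}}$ be the radial primitive and put $\lambda'=\lambda_{\mathrm{st}}-\frac r{2\pi}\dd\arg(v^m-\gamma u^n)$. Then $\lambda'(X_\mu)=\mu-mnr$. On the tube of profile $\mu/mn$ with $C$ removed, subtract the right side of \eqref{eq:lambda} from $\lambda'$. The difference is closed, annihilates $\partial_\theta$ and has period zero on the $\varphi$-circles. It is therefore $\dd g$ for an invariant function $g$. Set $\lambda_0=\lambda'-\dd(\beta g)$, where $\beta$ is a function of $\rho/\mu$ that equals one near $[0,(1-\delta)/mn]$ and vanishes near $1/mn$. Then \eqref{eq:lambda} holds, and
$$
\dd\mu(Z_0)=mnr-\mu\ \text{ everywhere},\qquad Z_0=(mnr-\mu)\partial_\mu+(r-\rho)\partial_\rho\ \text{ on }\overline T\setminus C.
$$
A backward orbit starting in $\overline T$ with $\rho<r$ thus moves along a straight line away from $(mnr,r)$. It stays in $\overline T$ and ends at $(b,0)$, where
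$$
b=b(\mu,\rho)=\frac{r(\mu-mn\rho)}{r-\rho}.
$$
For small $\varepsilon>0$, the set
$$
V_0=\{\mu<\varepsilon\}\cup\{x\in T\mid \rho<\varepsilon,\ b<\ell\}
$$
lies in the given neighborhood and contains $C_h$, and $V_0\setminus C$ is backward invariant.

We have $b(nh,s)=\delta nrh/(r-s)\leq h$. The condition $b\leq h$ is linear in $(\mu,\rho)$, so it holds on the whole triangle described after \eqref{eq:W}. Follow a point of $W(m,n,h)\setminus C$ backwards. The function $\mu$ decreases at rate at least $n(mr-h)>0$. If the orbit meets $\overline T$, it first does so over that triangle, and then runs into $V_0$. If it does not, it stays away from $C$ as long as $\mu\geq\varepsilon/2$, and so it reaches $\{\mu<\varepsilon\}$.
\end{proof}

\subsection{Polarized surfaces}

\begin{Theorem}\label{thm:emb}
Let $(X,\omega)$ be a closed K\"ahler surface and $\Gamma$ an irreducible curve with $[\omega]=r\,\mathrm{PD}[\Gamma]$. Let $p_1,\dots,p_N\in\Gamma$ be distinct points of types $(m_j,n_j)$ that include all singular points. If
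$$
0<h_j<m_jr,\qquad \sum_j h_j<\omega(\Gamma),
$$
then, for suitable constants $\gamma_j$ in the models, neighborhoods of the sets $W(m_j,n_j,h_j)$ embed symplectically into $X$ with pairwise disjoint images.
\end{Theorem}

\begin{proof}
\emph{Local charts.} Take coordinates at $p_j$ as in the definition of type. After subtracting a pluriharmonic function, a local potential of $\omega$ vanishes at the origin and dominates a positive multiple of $|u|^2+|v|^2$. Replace it by a regularized maximum with $\varepsilon(|u|^2+|v|^2)+\varepsilon'$, for small $\varepsilon,\varepsilon'>0$. The new K\"ahler form is cohomologous to $\omega$, hence symplectomorphic to it by Moser's argument. After rescaling the coordinates, we may thus assume that $(X,\omega,\Gamma)$ agrees near $p_j$ with a model $(\C^2,\omega,C)$.

Choose $\ell_j>h_j$ with $\sum\ell_j<\omega(\Gamma)$, and disjoint closed discs of areas $\ell_j$ around the $p_j$ in $\Gamma$. The germ of the chart at $p_j$ extends to an area-preserving identification of $C_{\ell_j}$ with the $j$-th disc. The identification of symplectic normal bundles extends too, since an annulus retracts to its inner boundary. The relative symplectic neighborhood theorem now gives symplectic embeddings
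$$
\iota_j:V_j\to X,\qquad \iota_j^{-1}(\Gamma)=C\cap V_j,
$$
of contractible neighborhoods $V_j$ of $C_{\ell_j}$, with disjoint images.

\emph{A global primitive.} Give $\mathcal O(\Gamma)$ a Hermitian metric with Chern form $\omega/r$, and let $\sigma$ be the defining section. The connection form in the frame $\sigma/|\sigma|$ gives a primitive $\lambda_1$ of $\omega$ on $X\setminus\Gamma$. Locally it is $-\frac r{2\pi}\dd\arg z$ plus a smooth form, where $z$ represents $\sigma$ in a smooth unitary frame. On $V_j\setminus C$, the closed form $\lambda_0-\iota_j^*\lambda_1$ has period zero on meridians. These generate $H_1(V_j\setminus C)$, so the form equals $\dd g_j$. Take cut-off functions $\beta_j$, compactly supported in $V_j$ and equal to one near $C_{\ell_j}$. Suppressing the maps $\iota_j$, put
$$
\lambda=\lambda_1+\sum_j\dd(\beta_jg_j),\qquad \iota_Z\omega=-\lambda.
$$

We claim that $Z$ is forward complete on $X\setminus\Gamma$. Near a smooth point of $\Gamma$, both $\lambda_1$ and, where it is defined, $\lambda_0$ have the form
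\begin{equation}\label{eq:pole}
-A\,\dd\arg z+O(1),
\end{equation}
with $A$ between two positive constants. Indeed, any two complex defining functions inducing the same coorientation differ to first order by an orientation-preserving linear map. It follows that $g_j$ is locally bounded there. Hence $\lambda=\beta_j\lambda_0+(1-\beta_j)\lambda_1+g_j\dd\beta_j$ has the form \eqref{eq:pole} as well. As $\Gamma$ is symplectic, $\dd|z|^2(Z)$ is then a positive smooth multiple of $A$ plus $O(|z|)$. So $|\sigma|$ increases along $Z$ near any compact set of smooth points of $\Gamma$. Near $p_j$ the function $\mu$ increases, which keeps each forward orbit away from $p_j$. This proves the claim.

\emph{Extension by the flow.} Fix $j$ and choose $V_0$ as in Lemma \ref{lem:model}, with compact closure in the interior of $\{\beta_j=1\}$. Let $\phi_0^t,\phi^t$ be the flows of $Z_0,Z$. Define $\Phi_j=\iota_j$ on $V_0$, and
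$$
\Phi_j(\phi_0^t(x))=\phi^t(\iota_j(x))
$$
for $x\in V_0\setminus C$ and all $t\geq0$ for which $\phi_0^t(x)$ exists. Backward invariance makes this well defined. By Lemma \ref{lem:model}, the domain is an open neighborhood of $W(m_j,n_j,h_j)$. Both flows multiply the symplectic form by $e^{-t}$, so $\Phi_j$ is symplectic.

A backward $Z_0$-orbit in $V_0$ can only cease to exist by approaching $C$. Its image under $\iota_j$ is therefore a maximal backward $Z$-orbit. Now suppose that $\phi^t(\iota_i(x))=\phi^{t'}(\iota_j(x'))$ with $t\geq t'$. Then $\iota_i(x)$ lies on the backward orbit of $\iota_j(x')$. This forces $i=j$ and $x'=\phi_0^{t-t'}(x)$. Hence the maps $\Phi_j$ are injective and have disjoint images.
\end{proof}

\section{Upper bound}\label{sec:up}

We need the extension of the Hofer--Viterbo theorem to curves of positive genus, which builds on \cite{LT00}.

\begin{Theorem}[{Lu \cite[Thm.\ 1.10, Cor.\ 1.19]{Lu06}}]\label{thm:lu}
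Let $(M,\omega)$ be a closed symplectic manifold of dimension at least four. If a Gromov--Witten invariant of any genus in a class $A$, with two point constraints, is non-zero, then $c_{HZ}(M,\omega)\leq\omega(A)$.
\end{Theorem}

Let $L,E_1,\dots,E_k$ be the usual basis of $H_2(X_k)$. We use the class $L$ in genus zero and, for $k\geq7$, the class $3L-E_1-\dots-E_7$ in genus one. By deformation invariance we may count on the complex blow-up at general points.

In either class exactly one effective divisor passes through two further general points $p,q$. It is a line in the first case, and the smooth cubic through nine general points in the second. Its inclusion is the only stable map of the given genus through $p$ and $q$. If $\mathcal N$ is its normal bundle, then $\mathcal N(-p-q)$ is $\mathcal O(-1)$ on the line, and a non-trivial bundle of degree zero on the cubic. Both have vanishing cohomology, so both invariants equal one. Theorem \ref{thm:lu} gives
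\begin{equation}\label{eq:up}
c_{HZ}(X_k,\omega)\leq\min\{c,\ 3c-a_1-\dots-a_7\}.
\end{equation}
This also holds for $k\leq6$, where the second entry is at least $c$. The monotone form has reduced vector $(3;1,\dots,1)$, so the bound is $3$ for $k\leq6$ and $2$ for $k=7,8$.

\section{Lower bounds}\label{sec:low}

Our Hamiltonian is the maximum of two functions, smoothed along the wall where they agree. One is slow everywhere. The other is defined only in a tube, where it rotates $\theta$ at unit speed.

\begin{Lemma}\label{lem:wall}
Let $\mu:N\to[0,\mu_*)$ be a smooth function on a symplectic four-manifold, with a tube $T$ of profile $s\mu/\mu_*$ over $(0,\mu_*)$. Let $F:[0,\mu_*]\to\R$ be smooth and concave, with $F(0)=0$ and $0<F'\leq1$, and assume that $F\circ\mu$ is slow. If $0<3\varepsilon<h\leq F(\mu_*)$, there is a slow function $H:N\to[0,h-3\varepsilon]$ that vanishes on $\mu^{-1}(0)$ and equals $h-3\varepsilon$ on
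$$
\{F\circ\mu\geq h-2\varepsilon\}\ \cup\ \{x\in T\mid\mu\geq h+(\mu_*-h)\rho/s\}.
$$
Near $N\setminus T$ it is a function of $\mu$.
\end{Lemma}

\begin{proof}
Let $\max_\varepsilon$ be a regularized maximum. This is a smooth function on $\R^2$ that is at least $\max$, equals $\max$ when its arguments differ by at least $\varepsilon$, and has non-negative partial derivatives with sum one. Put
$$
G=\mu-(\mu_*-h)\rho/s-2\varepsilon,\qquad
\widetilde H=\begin{cases}\max_\varepsilon(F(\mu),G)&\text{on }T,\\ F(\mu)&\text{on }N\setminus T.\end{cases}
$$
Concavity gives $F(\mu)\geq h\mu/\mu_*$. Thus $\widetilde H$ can differ from $F(\mu)$ only where
$$
(\mu_*-h)\Big(\frac{\mu}{\mu_*}-\frac\rho s\Big)\geq\varepsilon.
$$
This subset of $T$ is closed in $N$, so $\widetilde H$ is smooth.

In $T$, the function $\widetilde H$ depends only on $(\mu,\rho)$. Its flow preserves $\mu$ and $\rho$, and
$$
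\dot\theta=\partial_\mu\widetilde H\in[F'(\mu),1]\subset(0,1].
$$
No orbit in $T$ can therefore close before time one. The other orbits are orbits of $F\circ\mu$. Hence $\widetilde H$ is slow. On the set in the statement we have $\widetilde H\geq h-2\varepsilon$. Take $H=\chi\circ\widetilde H$, where $\chi(0)=0$, $0\leq\chi'\leq1$, and $\chi=h-3\varepsilon$ on $[h-2\varepsilon,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
Choose $0<h_j<m_jr$, $j=1,2$, with $h_1+h_2+\sum a_i<\omega(\Gamma)$. Apply Theorem \ref{thm:emb} to the two given points and $l$ further smooth points. We obtain disjoint embeddings of $W_j=W(m_j,n_j,h_j)$ and of closed balls of capacities $a_1,\dots,a_l$.

In the $j$-th model apply Lemma \ref{lem:wall} with $h=h_j$, $\mu_*=n_jh_j$ and $F(\mu)=\mu/n_j$. Extending by a constant, we get a slow function $H_j$ on $\C^2$. It vanishes at the origin and, by \eqref{eq:W}, equals $h_j-3\varepsilon$ outside $W_j$. Transplant $H_j$ to $X$ and extend it by the same constant. Then $H_1-H_2$ is slow and has oscillation $h_1+h_2-6\varepsilon$. It is constant near the balls, so it extends to a slow function on the blow-up. Take the supremum over $h_1,h_2$ and $\varepsilon$.
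\end{proof}

It remains to supply the curves.

\begin{Lemma}\label{lem:curves}
For each $0\leq k\leq8$ there is a del Pezzo surface $X_k$ with an irreducible curve in $|-K|$ whose only singularity is an ordinary cusp. There is also a del Pezzo surface $X_8$ with an irreducible curve in $|-2K|$ whose only singularities are two ordinary cusps.
\end{Lemma}

\begin{proof}
The smooth locus of a cuspidal plane cubic is the group $(\C,+)$, with the flex as origin. Blow up $k$ of its points that are linearly independent over $\mathbb Q$. The strict transform $\Gamma$ is anticanonical and $\Gamma^2=9-k>0$. A curve disjoint from $\Gamma$ would give a non-trivial integer relation between the points. So $\Gamma$ is ample by the Nakai criterion.

For the second statement take the sextic
$$
y^2=x^3+(u^4+v^4)x+u^3v^3\qquad\text{in }\mathbb P(1,1,2,3).
$$
With $t=u/v$, the zeros of the discriminant $4(u^4+v^4)^3+27u^6v^6$ are the solutions of $(t^2+t^{-2})^3=-27/4$. There are twelve distinct ones. The sextic is therefore a smooth del Pezzo surface of degree one, with $-K=\mathcal O(1)$. The curve $\{x=0\}$ lies in $|-2K|$ and has equation $y^2=u^3v^3$. It is irreducible, and its singularities are ordinary cusps at $u=0$ and $v=0$.
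\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
For $k\leq7$ apply Theorem \ref{thmc} to the anticanonical curve, using its cusp and a smooth point. Here $r=1$, and the lower bound is $\min\{9-k,3\}$. For $k=8$ use the curve with two cusps. Here $r=1/2$ and $\omega(\Gamma)=2$, and the lower bound is $2$. Both bounds agree with \eqref{eq:up}. The case $S^2\times S^2$ is \cite[Thm.\ 1.21]{Lu06}.
\end{proof}

\section{A non-monotone version}\label{sec:gen}

We now prove the lower bound in Theorem \ref{thmb}. Put $\kappa=3c-\sum_{i=1}^ka_i$, which we may assume to be positive.

Suppose first that $a_1\leq c/3$, and let $j$ be the number of $a_i$ equal to $c/3$. Positivity of the volume gives $j\leq8$. Apply Theorem \ref{thmc} to the cuspidal anticanonical curve in $X_j$, with $r=c/3$ and balls of capacities $a_{j+1},\dots,a_k$. The result is $c_{HZ}\geq\min\{\kappa,c\}$.

From now on let $a_1>c/3$. In this case we find a tube in a toric model of $X_2$.

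\subsection{The toric model}

Set
$$
w=c-a_1,\qquad e=c-a_1-a_2,\qquad P=\{(x,y)\mid 0\leq y\leq w,\ \ x\geq0,\ \ y-e\leq x\leq c-y\}.
$$
If $a_1>a_2$, then $P$ is a Delzant polygon for the blow-up $(c;a_1,a_2)$. Indeed, for $a_2>0$ it arises by cutting a corner of size $e$ off the Hirzebruch trapezoid for a product of spheres of areas $c-a_2$ and $w$. For $a_2=0$ it is the usual trapezoid for $X_1$.

If $a_1=a_2$, the top edge shrinks to a point. The same description then holds away from the Lagrangian antidiagonal of the product, which lies over this point. The torus action comes from the geodesic flow and a rotation of $S^2$, compare \cite{Bim23}. In that case we work on the complement of this sphere. Our Hamiltonians will extend continuously and be constant on it. Composing with a function that is constant near this value makes them smooth, at an arbitrarily small loss of oscillation.

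The function $x$ is slow and has oscillation $c$, which settles $k\leq2$. Assume $k\geq3$ and put
$$
s=\min\{e,w/2\},\qquad \Lambda=2c+e,\qquad \mu_2=\Lambda-6s.
$$
The vector is reduced, $a_1>c/3$ and $a_2>0$. Therefore
$$
a_3\leq s<c/3,\qquad s\leq e<2s,\qquad e<\mu_2,\qquad \kappa=\Lambda-\sum_{i\geq3}a_i.
$$
Take $s'$ with $e/2<s'<s$. Let $f$ be a smooth function with $0\leq f'\leq1/2$, such that $f(y)=y/2$ for $y\leq2s'$ and $f$ is constant for $y\geq2s$. Define
$$
\mu=2x-2f(y)+e.
$$
This function ranges from $0$, at the vertex $(0,e)$, to $\Lambda$, at the vertex $(c,0)$.

\begin{Lemma}\label{lem:periods}
The non-constant periodic orbits of $X_\mu$ have period at least $1/3$. Their period is at least $1/2$ where $\mu\leq\mu_2$, and at least $1$ where $\mu<2s'-e$.
\end{Lemma}

\begin{proof}
Over the interior of $P$, the angles move with velocity $(2,-2f')$, so the period is at least $1/2$. Over edges with directions $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$, the speeds are $2$, $2f'$, $2-2f'$ and $2+2f'$. All are at most $3$, and only the last can exceed $2$. That requires $x=c-y$ and $y<2s$, hence $\mu\geq\Lambda-3y>\mu_2$.

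Since $\mu\geq y-e$ on $P$, the condition $\mu<2s'-e$ implies $y<2s'$ and $f'=1/2$. This region misses the top edge and the right edge. It also misses the bottom edge, on which $\mu\geq e$. The velocity $(2,-1)$ is primitive, and the speed over the two remaining edges is one.
\end{proof}

Let $J=[\mu_1,\mu_2]$ with $e<\mu_1<\mu_2$, and let $0<s''<s'$. Let $R_0$ be the function that equals $s''$ on $J$, vanishes at $0$ and $\Lambda$, and is affine on the two intervals in between. Since $a_3$ may equal $s$, a tube of profile $R_0$ is slightly too thin for the remaining balls. We therefore widen half of it over $J$.

\begin{Lemma}\label{lem:torictube}
There is a tube of profile $R_0$ for $\mu$ whose restriction to $\{\mu\in J,\ 0<\theta<1/2\}$ extends to a symplectic embedding of $J\times(0,1/2)\times\overline{D(s)}$ that preserves $\mu$.
\end{Lemma}

\begin{proof}
Over the interior of $P'=P\cap\{y\leq2s'\}$ we have
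$$
\omega=\dd x\wedge\dd\theta_1+\dd y\wedge\dd\theta_2=\dd\mu\wedge\dd\theta+\dd\eta\wedge\dd\psi,
$$
where $\eta=y/2$, $\theta=\theta_1/2$ and $\psi=\theta_1+2\theta_2$. The period lattice of $(\theta,\psi)$ is generated by $(1/2,1)$ and $(0,2)$. Thus both $\R/\Z\times(0,1)$ and $(0,1/2)\times(0,2)$ embed into the torus.

In the $(\mu,\eta)$-plane, $P'$ is convex, projects onto $[0,\Lambda]$ and contains $[e,\Lambda-6s']\times[0,s']$. Its vertical chords therefore have length at least $(s'/s'')R_0$. Choose smooth functions $\eta_0$ and $R>R_0$ on $(0,\Lambda)$, constant near $J$, such that $(\eta_0,\eta_0+R)$ lies in the chord. Let $(q_1,q_2):D(1)\to(0,1)^2$ be a symplectomorphism. The formulas
$$
\eta=\eta_0+R\,q_1(z/\sqrt R),\qquad\psi=q_2(z/\sqrt R)
$$
define an embedding of $T(R)$, which Lemma \ref{lem:tube} corrects to a tube. Over $J$ this tube is given by one fixed area-preserving embedding of a disc. The restriction of that embedding to $\overline{D(s'')}$ extends to an area-preserving embedding $\overline{D(s)}\to(0,s')\times(0,2)$, because $2s'>s$.
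\end{proof}

\subsection{Hofer--Zehnder capacity}

To place the balls we use a standard fact about plane domains, compare \cite[Sec.\ 3.1]{Sch05}.

\begin{Lemma}\label{lem:discs}
Let $U_t\subset\R^2$, $0\leq t\leq a$, be an increasing family of open topological discs of area at least $t+2\nu$, where $\nu>0$. Then there is an area-preserving embedding $g:\overline{D(a)}\to\R^2$ with $g(\{\rho\leq t\})\subset U_t$ for all $t$.
\end{Lemma}

\begin{proof}
For $0\leq j\nu\leq a$ choose smooth closed discs $\Delta_j\subset U_{j\nu}$ of area $(j+1)\nu$, each containing the previous one in its interior. Moser's argument gives an area-preserving embedding that maps $\overline{D((j+1)\nu)}$ onto $\Delta_j$ for every $j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmb}]
Choose $0<h_1<c-2s$ and $0<h_2<2s$ with $h_1+h_2<\kappa$. The sum $h_1+h_2$ can be taken arbitrarily close to $\min\{c,\kappa\}$. For $i\geq3$ put $p_i=a_i/(a_3+\dots+a_k)$. Choose first the length $d$ of $J$, and then $s''<s'<s$, such that
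\begin{equation}\label{eq:choice}
d<\kappa-h_1-h_2,\qquad h_1<c-3s+s'-d/2,\qquad s-s''<\min_i p_id/4.
\end{equation}

\emph{The Hamiltonian.} The function on $[0,\mu_1]$ that starts at zero, has slope $1$ up to $2s'-e$ and has slope $1/2$ afterwards ends at the value $c-3s+s'-d/2$. Round off its corner slightly to the left of $2s'-e$. This gives a smooth concave function $F$ with $F(\mu_1)>h_1$, and $F\circ\mu$ is slow by Lemma \ref{lem:periods}. Apply Lemma \ref{lem:wall} on $\{\mu<\mu_1\}$ with $h=h_1$ and the tube from Lemma \ref{lem:torictube}. On $\{\mu>\mu_2\}$ apply it to the function $\Lambda-\mu$, reversing $\theta$, with $\mu_*=6s$, $F(t)=t/3$ and $h=h_2$. Extend the two resulting functions by constants and let $H$ be their difference.

The function $H$ is slow and has oscillation $h_1+h_2-6\varepsilon$, with $\varepsilon$ as small as we like. It takes one and the same value on $\mu^{-1}(J)$ and on the part $\{\mu\in I_\rho\}$ of the tube. Here $I_\rho$ is the open interval that shrinks linearly from $I_0=(h_1,\Lambda-h_2)$ to $I_{s''}=\operatorname{int}J$. Put $I_\rho=\operatorname{int}J$ for $s''\leq\rho\leq s$.

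\emph{The balls.} Choose a continuous function $\tau:[0,\Lambda]\to[1/2,1]$ that equals $1/2$ on $J$ and satisfies $\int(1-\tau)\leq3d/4$. Set
$$
\Omega_\rho=\{(\mu,\theta)\mid\mu\in I_\rho,\ 0<\theta<\tau(\mu)\}.
$$
By Lemma \ref{lem:torictube}, the set $\{(\mu,\theta,z)\mid\rho\leq s,\ (\mu,\theta)\in\Omega_\rho\}$ embeds symplectically into $X_2$, and $H$ is constant on its image. By \eqref{eq:choice} we have $|I_0|-d>\sum_{i\geq3}a_i$. Writing $t_+=\max\{t,0\}$, we get
$$
\operatorname{area}\Omega_\rho\ \geq\ |I_\rho|-3d/4\ \geq\ (1-\rho/s'')_+\sum_{i\geq3}a_i+d/4.
$$
Divide each interval $(0,\tau(\mu))$ in the proportions $p_3,\dots,p_k$. This cuts $\Omega_\rho$ into disjoint open discs $\Omega^i_\rho$, which decrease with $\rho$. Since $a_i\leq s$,
$$
\operatorname{area}\Omega^i_\rho\ \geq\ a_i(1-\rho/s'')_++p_id/4\ \geq\ a_i-\rho+\big(p_id/4-(s-s'')\big).
$$
The last bracket is positive by \eqref{eq:choice}. Lemma \ref{lem:discs}, with $U_t=\Omega^i_{a_i-t}$, now gives maps $g_i$ such that $(\zeta,z)\mapsto(g_i(\zeta),z)$ embeds the closed ball $\{\pi|\zeta|^2+\pi|z|^2\leq a_i\}$. The images for $i=3,\dots,k$ are disjoint, and $H$ is constant near them.

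Blowing up these balls produces $(X_k,\omega)$ together with a slow function of oscillation arbitrarily close to $h_1+h_2$. Hence $c_{HZ}(X_k,\omega)\geq\min\{c,\kappa\}$. The upper bound is \eqref{eq:up}.
\end{proof}

\end{document}
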